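\documentclass[reqno,12pt]{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\tI}[3]{\left\lceil\begin{matrix}#1\\#2\end{matrix}#3\right\rfloor}
\newcommand{\tII}[3]{\left\lfloor\begin{matrix}#1\\#2\end{matrix}#3\right\rceil}

\title[Short proofs of noncommutative summations]
{Short proofs of terminating summations for
noncommutative hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the noncommutative extension of Dougall's
${}_7F_6$ summation found by M.~Schlosser [arXiv:math/0411136]. The
argument also produces a $Q$-analogue. One further lemma yields all ten
of his Chu--Vandermonde and Pfaff--Saalsch\"utz summations.
\end{abstract}

\maketitle

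\section{Introduction}

Hypergeometric series whose parameters do not commute arise in the theory
of matrix valued orthogonal polynomials, notably through
Tirao's~\cite{T} matrix hypergeometric equation. Starting from there,
Schlosser~\cite{S1} defined two types of ordinary and basic
hypergeometric series over an arbitrary unit ring and established eleven
terminating summations for them. These culminate in an extension
\cite[Th.~6.2]{S1} of Dougall's~\cite{D} very-well-poised ${}_7F_6$
summation, which we regard as the main theorem of that paper. Each
summation is obtained by two inductions with shifted parameters, one for
the sum and one for an addition formula tailored to its right-hand side.
Later work has dealt with bilateral series \cite{S2} and with
differential and $Q$-difference equations \cite{CS}. We know of no other
proofs of the terminating summations.

This paper contains simpler ones. The hypotheses of the ${}_7F_6$
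summation force the cubic $p(t)=(t+B)(t+C)(t+D)$ to have central
coefficients. We observe that the noncommuting factors on both sides of
the summation combine into quotients of values of $p$. The theorem is
therefore a specialization of a commutative identity, and that identity
follows by adding up the four residues of a rational function. No addition
formula and no noncommutative induction remain. The other ten summations
turn out to be cases of a single lemma, proved by one summation by parts.
We assume nothing beyond the hypotheses of \cite{S1}, and the proofs of
these eleven identities do not quote any summation theorem.

Several ingredients have a history. Cyclically permutable factorizations
of central polynomials go back to Wedderburn~\cite{W}. That cyclic
invariance and centrality are equivalent in any ring was shown by
Holland~\cite[Cor.~1.2]{H}; see also Maszczyk~\cite{M}. Schlosser
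\cite[Sec.~6]{S1} uses the weaker fact that certain values of $p$ commute
with one another. Our two recurrences are instances of Zeilberger's
creative telescoping~\cite{Z}. Telescoping proofs of the commutative
Dougall sum and of its $q$-analogue were given by Ekhad and
Zeilberger~\cite{EZ} and by Bhatnagar~\cite{B}, respectively, and we claim
no novelty for that step.

Section~\ref{secprel} fixes the notation and Section~\ref{secelid}
contains two lemmas. The second of these gives the Chu--Vandermonde
summations in Section~\ref{sec2f1} and the Pfaff--Saalsch\"utz summations
in Section~\ref{sec3f2}. The main theorem is proved in
Section~\ref{sec7f6}, which uses only Lemma~\ref{lemcubic} and can be read
directly after it. In Section~\ref{secmore} we apply the same idea to
Jackson's ${}_8\phi_7$ summation and obtain a $Q$-analogue of the main
theorem, as asked for in \cite[Sec.~6]{S1}. Nonterminating series are not
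considered here.

\section{Preliminaries}\label{secprel}

\subsection{Commutative series}\label{subsecc}

For $k\ge0$ put $(a)_k=\prod_{j=0}^{k-1}(a+j)$ and
$(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$. A symbol with several entries, such
as $(a,b)_k$, denotes the product of the individual symbols.

Suppose an identity of rational functions is written in terms of quotients
of polynomials with integer coefficients. Then it holds in the ring
obtained from the polynomial ring by inverting the denominators that occur,
since this is a subring of the field of rational functions. We may
therefore \emph{specialize} the variables to elements of any commutative
ring, provided that these denominators become invertible.

\subsection{Noncommutative series}

The following definitions are those of \cite{S1}. The parameters lie in a
unit ring $R$, and an integer $j$ stands for $j$ times the identity. The
\emph{shifted factorials of types I and II} are
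\begin{align*}
\tI{A_1,\dots,A_r}{C_1,\dots,C_r}{;Z}_k&=\Pi_{k-1}\cdots\Pi_1\Pi_0,\\
\tII{A_1,\dots,A_r}{C_1,\dots,C_r}{;Z}_k&=\Pi_0\Pi_1\cdots\Pi_{k-1},
\end{align*}
respectively, where
\begin{equation*}
\Pi_j=(C_1+j)^{-1}(A_1+j)\cdots(C_r+j)^{-1}(A_r+j)Z.
\end{equation*}
We call $\Pi_j$ the \emph{$j$-th block}. An argument $Z=1$ may be omitted.
The \emph{$Q$-shifted factorials}, written with ``$Q,Z$'' in place of
``$Z$'', have instead the blocks
\begin{equation*}
\Pi_j=(1-C_1Q^j)^{-1}(1-A_1Q^j)\cdots(1-C_rQ^j)^{-1}(1-A_rQ^j)Z.
\end{equation*}
The base $Q$ always commutes with all other parameters. The \emph{series of
type I} are
\begin{align*}
{}_{r+1}F_r\!\tI{A_1,\dots,A_{r+1}}{C_1,\dots,C_r}{;Z}
&=\sum_k\tI{A_1,\dots,A_{r+1}}{C_1,\dots,C_r,1}{;Z}_k,\\
{}_{r+1}\phi_r\!\tI{A_1,\dots,A_{r+1}}{C_1,\dots,C_r}{;Q,Z}
&=\sum_k\tI{A_1,\dots,A_{r+1}}{C_1,\dots,C_r,Q}{;Q,Z}_k,
\end{align*}
and those of type II are formed with the other brackets. Throughout, $n$ is
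a nonnegative integer, $A_{r+1}$ is $-n$ or $Q^{-n}$, and the sums run over
$0\le k\le n$.

As in \cite{S1}, the inverses occurring in a theorem (including $\frac12$)
are assumed to exist. We replace $R$ by its smallest subring that contains
the parameters and is closed under taking those inverses which exist in
$R$. An element of this subring that commutes with all the parameters is
then central. Fraction bars are used for central elements only.

\section{Elementary identities}\label{secelid}

The first lemma contains all the noncommutative algebra needed for the
${}_7F_6$ summation.

\begin{Lemma}\label{lemcubic}
Suppose that
\begin{equation}\label{comrel}
B+C+D\ \text{ commutes with }B,C,D,\qquad BCD=CDB=DBC.
\end{equation}
Then the polynomial
\begin{equation*}
p(t)=(t+B)(t+C)(t+D)=t^3+S_1t^2+S_2t+S_3
\end{equation*}
is unchanged by cyclic permutations of its three factors, and its
coefficients commute with $B$, $C$ and $D$. If $x,y$ are central and
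$x-B$, $x-C$, $x-D$ are invertible, then so is $p(-x)$, and
\begin{multline}\label{key}
(x-C)^{-1}(y+B)(x-B)^{-1}(y+C)(x-D)^{-1}(y+D)\\=-p(y)\,p(-x)^{-1}.
\end{multline}
\end{Lemma}

\begin{proof}
The rotation $(B,C,D)\mapsto(C,D,B)$ preserves \eqref{comrel}, $S_1$ and
$S_3$. It takes $S_2=B(S_1-B)+CD$ to $CD+(S_1-B)B$, which is again $S_2$.
So $p$ is cyclically invariant. Consequently
\begin{equation*}
(t+B)p(t)=(t+B)(t+C)(t+D)(t+B)=p(t)(t+B),
\end{equation*}
and likewise for $C$ and $D$. On the left of \eqref{key}, interchange the
two adjacent factors containing $B$, and also the two containing $D$. This
gives
\begin{equation*}
(x-C)^{-1}(x-B)^{-1}p(y)(x-D)^{-1}
=p(y)\big[(x-D)(x-B)(x-C)\big]^{-1},
\end{equation*}
and the product in square brackets is $-p(-x)$.
\end{proof}

The second lemma serves for the remaining summations. Let $Q$ be a central
unit. For $j\in\mathbb Z$ put $[j]=(1-Q^j)/(1-Q)$, read as a Laurent
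polynomial in $Q$, so that $[j]=j$ when $Q=1$. Call a sequence
$(X_j)_{j\in\mathbb Z}$ \emph{linear} if $X_j=X_0+[j]X'$ for some
$X'\in R$. Examples are $Q^j$, $1-CQ^j$ and, when $Q=1$, $C+j$.
Linear sequences satisfy
\begin{align}
X_{k+n}Y_{k-n}-X_kY_k&=Q^k(X_nY_{-n}-X_0Y_0),\label{lin1}\\
{}[k-n-1]X_{k+n}-[k]X_{k-1}&=Q^k[-n-1]X_n.\label{lin2}
\end{align}
Indeed, by linearity it suffices to treat the sequences $1$ and $[j]$, with
$Q$ an indeterminate. These may then be replaced by $1$ and $Q^j$, for
which both identities are immediate.

\begin{Lemma}\label{lemlin}
Let $(X_j)$ and $(Y_j)$ be linear sequences, all $Y_j$ being central, and
let $M\in R$. Let $n\ge1$ and assume that $[j]$, $X_{j-1}$ and $Y_{1-j}$
are invertible for $1\le j\le n$. Put
\begin{gather*}
N_j=X_jY_j-Q^jM,\qquad H_j=X_jY_{-j},\qquad M_j=H_j-N_0,\\
w_{n,k}=\prod_{j=1}^k\frac{Q\,[j-1-n]}{[j]\,Y_{j-n}},
\end{gather*}
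so that $M_0=M$. Then
\begin{multline}\label{linI}
\sum_{k=0}^nw_{n,k}(X_{k-1}^{-1}N_{k-1})\cdots(X_0^{-1}N_0)\\
=(H_{n-1}^{-1}M_{n-1})\cdots(H_1^{-1}M_1)(H_0^{-1}M_0),
\end{multline}
and
\begin{multline}\label{linII}
\sum_{k=0}^nw_{n,k}(X_0^{-1}N_0)\cdots(X_{k-1}^{-1}N_{k-1})\\
=(H_0^{-1}M_1)\cdots(H_{n-2}^{-1}M_{n-1})(H_{n-1}^{-1}M_0).
\end{multline}
\end{Lemma}

\begin{proof}
Write the sum in \eqref{linI} as $F_n=\sum_kw_{n,k}U_k$. Since $F_0=1$, it
is enough to show that $M_nF_n=H_nF_{n+1}$ whenever $n\ge0$ and the
hypotheses hold for $n+1$. By \eqref{lin1} we have
$Q^kM_n=X_{k+n}Y_{k-n}-N_k$, and by definition $N_kU_k=X_kU_{k+1}$. With
$v_k=Y_{-n}w_{n+1,k}/[-n-1]$, the weights satisfy
\begin{equation*}
Y_{k-n}w_{n,k}=[k-n-1]v_k,\qquad Qw_{n,k}=[k+1]v_{k+1}\qquad(0\le k\le n).
\end{equation*}
Shifting the index, and using $[0]=0$ and \eqref{lin2}, we get
\begin{align*}
M_nF_n&=\sum_{k=0}^nQ^{-k}w_{n,k}\big(X_{k+n}Y_{k-n}U_k-X_kU_{k+1}\big)\\
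&=\sum_{k=0}^{n+1}Q^{-k}v_k\big([k-n-1]X_{k+n}-[k]X_{k-1}\big)U_k
=H_nF_{n+1}.
\end{align*}

Next, \eqref{linI} in the opposite ring reads
\begin{equation*}
\sum_{k=0}^nw_{n,k}(N_0X_0^{-1})\cdots(N_{k-1}X_{k-1}^{-1})
=(M_0H_0^{-1})\cdots(M_{n-1}H_{n-1}^{-1}).
\end{equation*}
Multiply by $M$ on the right. Since
\begin{equation*}
N_jX_j^{-1}M=Y_jM-Q^jMX_j^{-1}M=MX_j^{-1}N_j,
\end{equation*}
the result is \eqref{linII} multiplied by $M$ on the left. To cancel this
factor, work in $R[z]$ with $M+z$ in place of $M$. A monic polynomial is
not a zero divisor, so we may cancel $M+z$ and then put $z=0$.
\end{proof}

\begin{Remark}\label{remuse}
Neither right-hand side changes if, for each $j$, we divide $H_j$ and $M_j$
by the same central unit $\lambda_j$. In the type II formulae below, which
we state as in \cite{S1}, the last factor of \eqref{linII} appears in the
form $(H_{n-1}^{-1}M_n)M_n^{-1}M_0$. Special cases of the relation
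$N_jX_j^{-1}M=MX_j^{-1}N_j$ occur in \cite[Sec.~3]{S1}, and passing to the
opposite ring is the reversal of products of \cite[Subsec.~8.2]{S1}.
\end{Remark}

\section{Chu--Vandermonde summations}\label{sec2f1}

For commuting parameters one has
\begin{equation*}
\sum_{k=0}^n\frac{(a,-n)_k}{(c,1)_k}=\frac{(c-a)_n}{(c)_n},
\end{equation*}
together with two $q$-analogues \cite[Appendix~(II.6), (II.7)]{GR}. Their
noncommutative forms are as follows.

\begin{Theorem}[{\cite[Ths.~4.1--4.3]{S1}}]\label{nc2f1}
For elements $A$ and $C$ of a unit ring,
\begin{subequations}\label{cv}
\begin{align}
{}_2F_1\!\tI{A,-n}{C}{;1}&=\tI{C-A}{C}{}_n,\\
{}_2F_1\!\tII{A,-n}{C}{;1}&=\tII{C-A+1}{C}{}_n(C-A+n)^{-1}(C-A).
\end{align}
\end{subequations}
If $Q$ commutes with $A$ and $C$, then
\begin{subequations}\label{cvQ}
\begin{align}
{}_2\phi_1\!\tI{A,Q^{-n}}{C}{;Q,Q}&=\tI{CA^{-1}}{C}{;Q,A}_n,\\
{}_2\phi_1\!\tII{A,Q^{-n}}{C}{;Q,Q}&=\tII{CA^{-1}Q}{C}{;Q,A}_n\\
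&\qquad\times(A-CQ^n)^{-1}(A-C),\notag
\end{align}
\end{subequations}
and
\begin{subequations}\label{cvQr}
\begin{align}
{}_2\phi_1\!\tI{A,Q^{-n}}{C}{;Q,A^{-1}CQ^n}&=\tI{A^{-1}C}{C}{;Q,1}_n,\\
{}_2\phi_1\!\tII{A,Q^{-n}}{C}{;Q,A^{-1}CQ^n}&=\tII{A^{-1}CQ}{C}{;Q,1}_n\\
&\quad\times(1-A^{-1}CQ^n)^{-1}(1-A^{-1}C).\notag
\end{align}
\end{subequations}
\end{Theorem}

\begin{proof}
For $n=0$ both sides are $1$. For $n\ge1$ apply Lemma~\ref{lemlin} and
Remark~\ref{remuse} with the following data.

For \eqref{cv} take $Q=1$, $X_j=C+j$, $Y_j=1$ and $M=C-A$. Then
\begin{equation*}
N_j=A+j,\qquad H_j=C+j,\qquad M_j=C-A+j.
\end{equation*}

For \eqref{cvQ} take $X_j=1-CQ^j$, $Y_j=1$ and $M=A-C$. Then
\begin{equation*}
N_j=1-AQ^j,\qquad H_j=1-CQ^j,\qquad M_j=(1-CA^{-1}Q^j)A.
\end{equation*}

For \eqref{cvQr} take $X_j=1-CQ^j$, $Y_j=Q^j$ and $M=1-A^{-1}C$. Then,
with $\lambda_j=Q^{-j}$,
\begin{gather*}
QY_{j+1-n}^{-1}N_j=(1-AQ^j)A^{-1}CQ^n,\\
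H_j=\lambda_j(1-CQ^j),\qquad M_j=\lambda_j(1-A^{-1}CQ^j).\qedhere
\end{gather*}
\end{proof}

\section{Pfaff--Saalsch\"utz summations}\label{sec3f2}

The balanced summation
\begin{equation*}
\sum_{k=0}^n\frac{(a,b,-n)_k}{(c,a+b-c+1-n,1)_k}
=\frac{(c-a,c-b)_n}{(c,c-a-b)_n}
\end{equation*}
and its $q$-analogue \cite[Appendix~(II.12)]{GR} extend when one
combination $E$ of the parameters is central. In our proof this hypothesis
supplies the central sequence $(Y_j)$.

\begin{Theorem}[{\cite[Ths.~5.1 and 5.2]{S1}}]\label{nc3f2}
Let $A$, $B$, $C$ be elements of a unit ring. If $E=A+B-C$ commutes with
$A$, $B$ and $C$, then
\begin{subequations}\label{ps}
\begin{equation}
{}_3F_2\!\tI{A,B,-n}{C,E+1-n}{;1}=\tI{C-B,C-A}{C,C-A-B}{}_n,
\end{equation}
\begin{multline}
{}_3F_2\!\tII{A,B,-n}{C,E+1-n}{;1}=\tII{C-B+1,C-A+1}{C,C-A-B}{}_n\\
\times(C-A+n)^{-1}(C-B+n)^{-1}(C-B)(C-A).
\end{multline}
\end{subequations}
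If instead $E=BC^{-1}A$ and $Q$ commute with $A$, $B$ and $C$, then
\begin{subequations}\label{psQ}
\begin{equation}
{}_3\phi_2\!\tI{A,B,Q^{-n}}{C,EQ^{1-n}}{;Q,Q}
=\tI{CB^{-1},A^{-1}C}{C,A^{-1}CB^{-1}}{;Q,1}_n,
\end{equation}
\begin{multline}
{}_3\phi_2\!\tII{A,B,Q^{-n}}{C,EQ^{1-n}}{;Q,Q}
=\tII{CB^{-1}Q,A^{-1}CQ}{C,A^{-1}CB^{-1}}{;Q,1}_n\\
\times(1-A^{-1}CQ^n)^{-1}(1-CB^{-1}Q^n)^{-1}(1-CB^{-1})(1-A^{-1}C).
\end{multline}
\end{subequations}
\end{Theorem}

\begin{proof}
Again we may suppose $n\ge1$ and use Lemma~\ref{lemlin} with
Remark~\ref{remuse}. For \eqref{ps} take $Q=1$, $X_j=C+j$, $Y_j=E+j$ and
$M=CE-AB$. Since $C+E=A+B$, we obtain
\begin{align*}
N_j&=(A+j)(B+j),\\
H_j&=-(C+j)(C-A-B+j),\\
M_j&=-(A-E+j)(B-E+j)=-(C-B+j)(C-A+j),
\end{align*}
and we choose $\lambda_j=-1$.

For \eqref{psQ} note that $C=AE^{-1}B$. Hence $CE=AB$, $CB^{-1}=E^{-1}A$,
$A^{-1}C=E^{-1}B$ and $A^{-1}CB^{-1}=E^{-1}$. Take $X_j=1-CQ^j$,
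$Y_j=1-EQ^j$ and $M=A+B-C-E$. With $\lambda_j=-EQ^{-j}$ we obtain
\begin{align*}
N_j&=(1-AQ^j)(1-BQ^j),\\
H_j&=\lambda_j(1-CQ^j)(1-E^{-1}Q^j),\\
M_j&=A+B-CQ^j-EQ^{-j}\\
&=\lambda_j(1-E^{-1}AQ^j)(1-E^{-1}BQ^j).\qedhere
\end{align*}
\end{proof}

\section{The very-well-poised ${}_7F_6$ summation}\label{sec7f6}

Dougall's~\cite{D} formula involves its parameters $b,c,d$ only through the
cubic $(t+b)(t+c)(t+d)$. To write it accordingly, let $a,s_1,s_2,s_3$ be
indeterminates and put
\begin{equation*}
p(t)=t^3+s_1t^2+s_2t+s_3,\qquad \rho(x,y)=-\frac{p(y)}{p(-x)}.
\end{equation*}
The formula then reads
\begin{multline}\label{7f6}
\sum_{k=0}^n
\frac{(\frac a2+1,\,a,\,2a-s_1+n+1,\,-n)_k}
{(\frac a2,\,a+n+1,\,s_1-a-n,\,1)_k}\prod_{j=0}^{k-1}\rho(a+j+1,j)\\
=\prod_{j=1}^n\frac{a+j}{a-s_1+j}\,\rho(a+j,a-s_1+j).
\end{multline}
We prove \eqref{7f6} at the end of this section. First we show that it
contains the main theorem.

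\begin{Theorem}[{\cite[Th.~6.2 and Rem.~6.3]{S1}}]\label{nc7f6}
Let $A$, $B$, $C$, $D$ be elements of a unit ring, and put $S_1=B+C+D$.
Suppose that $A$ and $S_1$ commute with $B$, $C$ and $D$, and that
$BCD=CDB=DBC$. Then
\begin{multline}\label{nc7f6gl}
{}_7F_6\!\tI{\frac12A+1,A,B,C,D,2A-S_1+n+1,-n}
{\frac12A,A+n+1,A-C+1,A-B+1,A-D+1,S_1-A-n}{;1}\\
=\tI{A-C-D+1,A-B-D+1,A+1,A-B-C+1}{A-C+1,A-B+1,A-D+1,A-S_1+1}{}_n.
\end{multline}
The same holds with type II brackets on either side or on both sides.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lemcubic}, the elements $A,S_1,S_2,S_3$ are central.
Substitute them for $a,s_1,s_2,s_3$.

In the $j$-th block on the left of \eqref{nc7f6gl}, all factors are central
except possibly those of the third, fourth and fifth pairs. These form the
product \eqref{key} with $x=A+j+1$ and $y=j$, so they contribute
$\rho(A+j+1,j)$. On the right, with $x=A+j+1$ and $y=x-S_1$, the $j$-th
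block is
\begin{equation*}
(x-C)^{-1}(y+B)(x-B)^{-1}(y+C)(x-D)^{-1}\,xy^{-1}\,(y+D),
\end{equation*}
which equals $xy^{-1}\rho(x,y)$, again by \eqref{key}.

All blocks are thus central, so the type of the brackets is irrelevant, and
\eqref{nc7f6gl} is term by term the specialization of \eqref{7f6} to the
centre of $R$. The specialization is permitted: the denominators
$p(-A-j-1)$, $0\le j<n$, are invertible by Lemma~\ref{lemcubic}, and the
others already occur in \eqref{nc7f6gl}.
\end{proof}

\begin{proof}[Proof of \eqref{7f6}]
Let $T_{n,k}$ denote the summand and $F_n$ the sum, so that $F_0=1$. Fix
$n\ge1$ and put $x=a+n$, $y=x-s_1$. We have to show that
\begin{equation}\label{rec}
y\,p(-x)F_n+x\,p(y)F_{n-1}=0.
\end{equation}
For an indeterminate $k$, the rational function
\begin{equation*}
\frac{(t+a)\,p(t)}{(t+x)(t-y)(t-k)(t+a+k)}
\end{equation*}
is $1+O(t^{-2})$ at infinity, because its numerator and denominator both
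begin with $t^4+(a+s_1)t^3$. Its four residues therefore add up to zero.
After multiplication by $(x+k)(n-k)$, this says
\begin{multline}\label{four}
\frac{n\,p(-x)}{x+y}+\frac{(a+y)(x+k)(n-k)\,p(y)}{(x+y)(y-k)(a+y+k)}\\
=\frac{k(x+k)\,p(-a-k)}{(a+2k)(a+y+k)}
-\frac{(a+k)(n-k)\,p(k)}{(a+2k)(k-y)}.
\end{multline}
Now let $k$ be a nonnegative integer, and let $G_k$ be $T_{n,k}$ times the
first fraction on the right of \eqref{four}. From
\begin{equation*}
T_{n,k}=\frac{a+2k}{a}\,\frac{(a,\,a+y+1,\,-n)_k}{(x+1,\,-y,\,1)_k}
\prod_{j=0}^{k-1}\frac{-p(j)}{p(-a-j-1)}
\end{equation*}
we read off
\begin{align*}
T_{n-1,k}&=\frac{y(a+y)(x+k)(n-k)}{nx(y-k)(a+y+k)}\,T_{n,k},\\
G_{k+1}&=\frac{(a+k)(n-k)\,p(k)}{(a+2k)(k-y)}\,T_{n,k}.
\end{align*}
Hence \eqref{four}, multiplied by $T_{n,k}$, becomes
\begin{equation*}
\frac{n}{y(x+y)}\big(y\,p(-x)T_{n,k}+x\,p(y)T_{n-1,k}\big)=G_k-G_{k+1}.
\end{equation*}
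Sum over $0\le k\le n$. Since $G_0=G_{n+1}=T_{n-1,n}=0$, we obtain
\eqref{rec}.
\end{proof}

\section{A further identity}\label{secmore}

In this section, on which nothing above depends, we take Jackson's
summation \cite[Appendix~(II.22)]{GR} as known. It is the identity of
rational functions
\begin{multline}\label{8f7}
\sum_{k=0}^n\frac{1-aq^{2k}}{1-a}\,
\frac{(a,b,c,d,a^2q^{n+1}/bcd,q^{-n};q)_k\;q^k}
{(aq^{n+1},aq/c,aq/b,aq/d,bcdq^{-n}/a,q;q)_k}\\
=\frac{(aq/cd,aq/bd,aq/bc,aq;q)_n}{(aq/c,aq/b,aq/d,aq/bcd;q)_n}.
\end{multline}
It extends under the very relations of Theorem~\ref{nc7f6}, provided that
$C$ is replaced by a conjugate in the lower parameters. A conjugate of $C$
also appears in the identity for $n=1$ given in \cite[Sec.~6]{S1}.

\begin{Theorem}\label{nc8f7}
Let $A$, $B$, $C$, $D$ satisfy the commutation relations of
Theorem~\ref{nc7f6}, let $Q$ commute with them, and let all five elements
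be invertible. Put $P=BCD$ and $\widetilde C=BCB^{-1}$. Then
\begin{multline}\label{nc8f7gl}
\sum_{k=0}^n\frac{1-AQ^{2k}}{1-A}\\
\times\tI{A,B,C,D,A^2P^{-1}Q^{n+1},Q^{-n}}
{AQ^{n+1},AQ\widetilde C^{-1},AQB^{-1},AQD^{-1},PA^{-1}Q^{-n},Q}{;Q,Q}_k\\
=\tI{AQP^{-1}B,AQP^{-1}C,AQP^{-1}D,AQ}
{AQ\widetilde C^{-1},AQB^{-1},AQD^{-1},AQP^{-1}}{;Q,1}_n.
\end{multline}
Type II brackets may be used on either side.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lemcubic}, $S_1$, $S_2$ and $S_3=P$ are central, and for
central $x$
\begin{multline*}
(1-xD^{-1})(1-xB^{-1})(1-x\widetilde C^{-1})\\
=D^{-1}(D-x)(B-x)(C-x)C^{-1}B^{-1}=p(-x)P^{-1}.
\end{multline*}
The two interchanges that proved \eqref{key} now give, for central $y$,
\begin{multline*}
(1-x\widetilde C^{-1})^{-1}(1-yB)(1-xB^{-1})^{-1}(1-yC)
(1-xD^{-1})^{-1}(1-yD)\\
=\frac{S_3(1-S_1y+S_2y^2-S_3y^3)}{p(-x)},
\end{multline*}
and $p(-x)$ is invertible whenever the left-hand side is defined. The
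$j$-th block on either side of \eqref{nc8f7gl} consists of central factors
and one such product. Here $x=AQ^{j+1}$, with $y=Q^j$ on the left and
$y=xP^{-1}$ on the right.

The same calculation with commuting $b,c,d$ expresses \eqref{8f7} in terms
of $a$, $q$ and the elementary symmetric functions $s_1,s_2,s_3$ of
$b,c,d$. These five quantities are algebraically independent, and
specializing them to $A,Q,S_1,S_2,S_3$ yields \eqref{nc8f7gl}.
\end{proof}

\begin{Remark}
Although every term of \eqref{nc7f6gl} and \eqref{nc8f7gl} is central, the
parameters need not commute. Rosengren's matrices in \cite[Rem.~6.1]{S1}
show this. So does \cite[Example~2]{M}, which exhibits noncommuting
invertible $3\times3$ matrices with $B+C+D=0$ and $BCD=CDB=DBC=4$.
\end{Remark}

\end{document}
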